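\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HN}{\mathrm{HN}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ess}{\zeta_{\mathrm{ess}}}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmA}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

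\begin{document}

\title{Arakelov geometry on flag varieties over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a split reductive group, $P,Q\subseteq G$ be parabolic subgroups and $K$ be a number field. An Arakelov $Q$-bundle over $K$ induces a height function on the polarized flag variety $G/P$. We prove that, for all bundles of a given degree outside a set of measure $O_\eps(1/[K:\Q])$, the height filtration is the filtration by Schubert varieties, up to an error $\eps$ in the jumping points. These jumping points and the Boucksom--Chen concave transform have limits that depend neither on the bundle nor on $K$. This is a number field version of the theorem of Fan, Luo and Qu, which fails for individual bundles.

As an application, we compute the essential minimum of the standard height on every variety of partial flags in $\Q^n$ of fixed type, up to $o(1)$ as $n\to\infty$. For the Grassmannian $\Gr(k,n)$ it is $\frac k2\big(\log\frac nk+\frac12+\dots+\frac1k\big)+o(1)$.
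\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Height filtration and successive minima}
Let $h$ be an Arakelov height function on a projective variety $X$ of dimension $d$ over a number field or a function field. The Zariski closures $Z_t$ of the sets $\{x:h(x)<t\}$ of algebraic points form the \emph{height filtration}. Zhang's minima are $e_i=\inf\{t:\dim Z_t\geq d-i+1\}$, and $\ess=e_1$ is the \emph{essential minimum}. They are related to the normalized height $h(X)$ by Zhang's inequality \cite{Zhang}
\[
e_1\geq h(X)\geq\frac{e_1+\dots+e_{d+1}}{d+1}.
\]

The height filtration is known for N\'eron--Tate heights and for toric heights \cite{BPS}. Fan, Luo and Qu \cite{FLQ} computed it for flag varieties over function fields of characteristic zero (see \cite{CYp} for positive characteristic). If a $G$-bundle $F$ on a curve has canonical reduction $F_Q$, then the filtration on the generic fiber of $F/P$ is given by the Schubert varieties attached to $Q$, and it jumps at the numbers $\langle\deg(F_Q),w\lambda\rangle$. In particular, it has a single jump when $F$ is semistable.

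Over number fields this is false. The lattice $\Z^n$ is semistable, but its projective space has the $n$ distinct minima $\frac12\log i$, $1\leq i\leq n$, and this persists over every number field. Our first result says that such bundles are rare, and that the Schubert description holds for almost all bundles.

Let $G$ be a split connected reductive group over $\Z$, not a torus, with Borel pair $T\subseteq B$ and Weyl group $W$. Let $P,Q\supseteq B$ be parabolic subgroups and $\lambda$ be a strictly antidominant character of $P$. It defines an ample line bundle $L$ on $X=G/P$. For $w\in W_Q\backslash W/W_P$, let $C_w=QwP/P$ and let $X_w$ be its closure.

An element $g\in Q(\A_K)$ defines an Arakelov $G$-bundle over $K$ with a reduction to $Q$. It has a degree $\nu\in\Hom(X(Q),\R)$ and induces a height function $h_g$ on $X(\Qb)$. The elements of degree $\nu$, taken modulo $Q(K)$, form a space $\Bun_Q^\nu(K)$ with a natural probability measure (see \S\ref{ss:bundles} and \S\ref{ss:heights}). Fix $\nu$. We say that a property of $g$ holds \emph{with high probability} if, for every number field $K$, it holds outside a subset of $\Bun_Q^\nu(K)$ of measure at most $C/[K:\Q]$, where $C$ does not depend on $K$.

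\begin{thmA}[Theorem \ref{thm:filtration}]\label{A}
There are real numbers $\zeta_w=\zeta_w(\nu)$, independent of $K$, such that for every $\eps>0$ the following holds with high probability. For every $t\in\R$ at distance more than $\eps$ from all the $\zeta_w$, the height filtration of $h_g$ is
\[
Z_t=\bigcup_{\zeta_w<t}X_w .
\]
\end{thmA}

The statement concerns all algebraic points, of any degree over $K$, and there is no hypothesis on the discriminant of $K$.

Let $M$ be the Levi factor of $Q$ containing $T$. Let $\eta_w$ be the normalized height of the flag variety $MwP/P$ for the untwisted metric on $L$. It is a rational number, computed by Kaiser and K\"ohler \cite{KK}, and it vanishes if $Q=B$.

\begin{thmA}[Theorem \ref{thm:values}]\label{B}
The number $\zeta_w$ is the infimum of the essential minima of $h_g$ on $X_w$, over all $K$ and all $g$ of degree $\nu$. Moreover,
\[
\zeta_w\geq\langle\nu,w\lambda\rangle+\eta_w .
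\]
Equality holds if $Q=G$. In general, the difference tends to $0$ when $\langle\nu,\alpha\rangle\to+\infty$ for all roots $\alpha$ of the unipotent radical of $Q$.
\end{thmA}

Thus for a random $G$-bundle all of Zhang's minima lie within $\eps$ of the height of $X$, and both of Zhang's inequalities become equalities in the limit. For projective spaces, the existence of bundles with this property goes back to the computation of the Hermite constants of $\Qb$ by Gaudron and R\'emond \cite{GR}.

For general $\nu$ we obtain $\zeta_w$ as a limit of slopes, and we do not have a closed formula. For projective spaces there is a variational one (Proposition \ref{prop:projective}).

\subsection{Harder--Narasimhan filtrations and the concave transform}
The computation in \cite{FLQ} uses the theorem of Ramanan and Ramanathan \cite{RR}, in the form given by Schieder \cite{Sch}: the Harder--Narasimhan filtration of an associated vector bundle comes from $Q$-stable subspaces. This is the step that fails over $\Z$, where $\operatorname{Sym}^2(\Z^2)$ is unstable. It fails even though tensor products of semistable Hermitian bundles are semistable, as H.~Chen and Y.~Yuan recently proved \cite{CY}.

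We prove the following substitute. Let $E$ be a representation of $Q$ with a lattice and a Euclidean norm compatible with the weight decomposition. Let $E_g$ be the associated Hermitian bundle, with successive slopes $\mu_i(E_g)$. Let $\mu_i^\nu(E)$ be the slopes computed from $Q$-stable subspaces only. They depend on $g$ only through $\nu$.

\begin{thmA}[Theorem \ref{thm:slopes}]\label{C}
For every $\eps>0$, with high probability $|\mu_i(E_g)-\mu_i^\nu(E)|\leq\eps$ for all $i$.
\end{thmA}

For the standard representation of $\GL_n$, the semistability of random lattices was studied by Shapira and Weiss \cite{SW}, and over number fields by de Boer, Page, Toma and Wesolowski \cite{BPTW}. In that case the group is transitive on the subspaces of each dimension, so mean value formulas apply. A general representation has infinitely many orbits of subspaces.

Our proof does not count subspaces. We move $g$ by a random unipotent element at one archimedean place. On average, this lowers the degree of each step of the Harder--Narasimhan filtration that is not preserved by the unipotent elements of $Q$. Since the move also preserves the measure, such steps have little effect. Changing a bundle at a place of small weight is in the spirit of \cite{GR}, and the drift inequality is in the spirit of Eskin and Margulis \cite{EM}.

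\begin{thmA}[Theorem \ref{thm:concave}]\label{D}
Let $\Delta$ be an Okounkov body of $(X_w,L)$ and $\varphi_g$ be the Boucksom--Chen concave transform attached to $g$. There is a concave function $\varphi^\nu$ on $\Delta$, independent of $K$, such that for every $\eps>0$, with high probability $\|\varphi_g-\varphi^\nu\|_{L^1(\Delta)}\leq\eps$.
\end{thmA}

\subsection{The standard flag varieties over $\Q$}\label{ss:standard}
Theorem \ref{A} has a consequence in which no randomness remains. Fix integers $0<k_1<\dots<k_s=k$ and $c_1,\dots,c_s>0$. Let $\Fl_n$ be the variety of flags $V_1\subset\dots\subset V_s\subseteq\Qb^n$ with $\dim V_j=k_j$. We equip it with the height $h=\sum_jc_jh(V_j)$. Here $h(V_j)$ is the height of the Pl\"ucker vector, with Euclidean norms at the archimedean places.

Let $\Sigma\subseteq\R^k$ be the simplex of probability vectors, with its uniform probability measure $dp$. Put
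\[
\Ent(p)=-\sum_ip_i\log p_i,\qquad S_j(p)=p_1+\dots+p_{k_j}.
\]
A \emph{monotone density} is a bounded probability density on $\Sigma$ which is a function of $(S_1,\dots,S_s)$, non-decreasing in each variable. Let $c=\sum_jc_jk_j$ and define $\theta\in\Sigma$ by $c\,\theta_i=\sum_{k_j\geq i}c_j$. Set
\[
\Ent^*(\theta)=\sup\Big\{\int_\Sigma\Ent(p)\rho(p)\,dp\ :\ \rho\text{ a monotone density with barycenter }\theta\Big\}.
\]

\begin{thmA}[Theorem \ref{thm:standard}]\label{E}
As $n\to\infty$,
\[
\ess(\Fl_n)=\frac c2\big(\log n+\Ent^*(\theta)-\Ent(\theta)\big)+o(1).
\]
The main term is an upper bound for every $n\geq k$. The same expansion holds for Zhang's minima $e_i$ with $i=o(n)$.
\end{thmA}

A flag is given by $n$ vectors in a $k$-dimensional space, and its height does not depend on the adelic metric on that space. We may therefore choose this metric at random, and then Theorem \ref{A} supplies the small vectors.

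\subsection{Example: Grassmannians and rank two}
For $\Gr(k,n)$ with its Pl\"ucker height, the only monotone density is $\rho=1$. The mean of $\Ent$ on $\Sigma$ is $\sum_{i=2}^k1/i$, so
\[
\ess(\Gr(k,n))=\frac k2\Big(\log\frac nk+\sum_{i=2}^k\frac1i\Big)+o(1).
\]
For $k=2$ this is $\log n-0.193\ldots+o(1)$. It lies strictly between the two elementary bounds. The Pl\"ucker embedding gives the lower bound $\frac12\log\binom n2=\log n-0.346\ldots+o(1)$, and matrices of roots of unity give the upper bound $\log n$.

For $(k_1,k_2)=(1,2)$, put $e(x)=\frac1x\int_0^x\Ent(1-y,y)\,dy$, which is concave on $(0,1]$. Monotone densities are mixtures of the uniform densities on the intervals $0\leq p_2\leq x$. Hence $\Ent^*(\theta)=e(2\theta_2)$.

The same function appears in Theorem \ref{A}. Take a random extension of a Hermitian line bundle of degree $0$ by one of degree $\beta>0$. The two limiting minima on its projective line are $-\beta$ and $\frac12\max_{0<x\leq1}(e(x)-\beta x)$. Over a function field they would be $-\beta$ and $0$.

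\section{Harder--Narasimhan filtrations of random bundles}\label{sec:HN}
Keep the notations of the introduction. This section proves the following theorem, whose terms are defined in \S\ref{ss:reps}.

\begin{thm}\label{thm:slopes}
Let $E$ be a normed representation of $Q$ and $\eps>0$. With high probability, $|\mu_i(E_g)-\mu_i^\nu(E)|\leq\eps$ for all $i$.
\end{thm}

Throughout the paper, constants denoted by $C$ do not depend on $K$ or $g$.

\subsection{Hermitian vector bundles}
For a place $v$ of $K$, let $|\cdot|_v$ extend the usual absolute value of $\Q_v$, and put $n_v=[K_v:\Q_v]/[K:\Q]$. Thus
\begin{equation}\label{eq:weights}
\sum_{v|\infty}n_v=1,\qquad\sum_{v|\infty}n_v^2\leq\frac2{[K:\Q]}.
\end{equation}
A nonzero vector $x$ of a Hermitian vector bundle has height $\sum_vn_v\log\|x\|_v$. For a subspace $U$ of dimension $j$, let $\omega_U$ be a generator of $\bigwedge^jU$. The degree of $U$ is minus the height of $\omega_U$.

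The Harder--Narasimhan polygon $\Pi$ is the least concave function with $\Pi(\dim U)\geq\deg U$ for all $U$. Its slopes are $\mu_i=\Pi(i)-\Pi(i-1)$. Its vertices correspond to the steps of the Harder--Narasimhan filtration \cite{Gra}, which commutes with finite extensions of $K$. We write $\HN^t$ for the step collecting the slopes $\geq t$. It contains every subspace whose minimal slope is at least $t$.

For any filtration of a bundle, its polygon lies below the polygon of the direct sum of the graded pieces. Indeed, the degree of a subspace is at most the sum of the degrees of the subspaces it induces in these pieces.

\subsection{Principal bundles}\label{ss:bundles}
Write $Q=MN$, where $N$ is the unipotent radical, and let $Z$ be the connected center of $M$. The \emph{degree} of $g\in Q(\A_K)$ is the linear form $\nu$ given by
\[
\langle\nu,\chi\rangle=-\sum_vn_v\log|\chi(g_v)|_v,\qquad\chi\in X(Q).
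\]
Since $X(Q)_\R=X(Z)_\R$, we may view $\nu$ as a real cocharacter of $Z\subseteq T$. Let $a_\nu$ be the adelic point equal to $\exp(-\nu)\in Z(\R)$ at the archimedean places and to $1$ elsewhere. It has degree $\nu$.

The elements of degree $0$ form a normal subgroup $Q(\A_K)^1$, and $Q(\A_K)^1/Q(K)$ has an invariant probability measure \cite[\S5]{Bor}. We transport it to
\[
\Bun_Q^\nu(K)=a_\nu Q(\A_K)^1/Q(K).
\]
The resulting measure $dg$ is invariant under left multiplication by $Q(\A_K)^1$. This is the only property of it that we use.

\subsection{Normed representations}\label{ss:reps}
A \emph{normed representation} is a finite-dimensional representation $E$ of $Q$ over $\Q$, equipped with
\begin{itemize}
\item a lattice which is the sum of its intersections with the $T$-weight spaces;
\item a Euclidean norm for which the $T$-weight spaces are orthogonal.
\end{itemize}
These data give norms $\|\cdot\|_v$ at all places of all number fields. Subquotients and exterior powers inherit such data.

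For $g\in Q(\A_K)$, let $E_g$ be $E\otimes K$ with the norms $x\mapsto\|g_vx\|_v$. We write $h_g$, $\deg_g$ and $\Pi_g$ for its heights, degrees and polygon. Up to isomorphism, $E_g$ depends only on $gQ(K)$, and its formation commutes with subquotients of $E$.

If $g$ has degree $\nu$ and $U$ is $Q$-stable, then
\[
\deg_gU=\deg_1U+\langle\nu,\det U\rangle .
\]
We denote this number by $\deg_\nu U$. Applying the Harder--Narasimhan construction to the $Q$-stable subspaces only, we get the \emph{equivariant filtration} $\G^tE$, with polygon $\Pi_\nu$ and slopes $\mu_i^\nu(E)$. By uniqueness and Galois descent, it is defined over $\Q$ and does not depend on $K$. We have $\Pi_g\geq\Pi_\nu$, with the same endpoints.

Let $\Phi$ be the set of roots of $Q$, with root vectors $e_\alpha$. Let $Q^+$ be the subgroup generated by the corresponding root subgroups. It is normal in $Q$, and $Q=Q^+Z$. Since the $e_\alpha$ are nilpotent, a subspace $U$ is $Q^+$-stable if and only if $e_\alpha\omega_U=0$ for all $\alpha\in\Phi$.

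\begin{lem}\label{lem:stable}
If $g$ has degree $\nu$ and $U\subseteq E\otimes K$ is $Q^+$-stable, then $\deg_gU\leq\Pi_\nu(\dim U)$.
\end{lem}

\begin{proof}
Write $\omega_U=\sum_\chi\omega_\chi$ as a sum of $Z$-eigenvectors with distinct weights. Each $\omega_\chi$ is fixed by $Q^+$, so it is a $Q$-eigenvector. Take the limit of $U$ in the Grassmannian along a general cocharacter of $Z$. This shows that some $\omega_\chi$ equals $\omega_{U'}$ for a subspace $U'$, which is then $Q$-stable. The vectors $g_v\omega_\chi$ lie in distinct weight spaces, so $\|g_v\omega_U\|_v\geq\|g_v\omega_{U'}\|_v$ for every $v$. Hence $\deg_gU\leq\deg_\nu U'$.
\end{proof}

\subsection{Moving the bundle at one place}
Let $r=\dim E$ and $R\geq1$. Consider the random element $u=\exp(R\tau e_\alpha)\in Q(\R)$, where $\alpha$ is uniform in $\Phi$ and $\tau$ is uniform in $[-1,1]$. For a nonzero $\omega\in\bigwedge^jE_\C$, put
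\[
a_R(\omega)=\mathbb E_u\log\frac{\|u\omega\|}{\|\omega\|},\qquad
\delta(\omega)=\max_{\alpha\in\Phi}\frac{\|e_\alpha\omega\|}{\|\omega\|}.
\]
Then $|a_R|\leq C_R$, and $a_R(\omega)=0$ whenever $\delta(\omega)=0$.

\begin{lem}\label{lem:drift}
We have $a_R(\omega)\geq\frac1{\#\Phi}\log\big(R\,\delta(\omega)\big)-C$, with $C$ independent of $R$.
\end{lem}

\begin{proof}
For a polynomial $p=\sum_ip_i\tau^i$ of bounded degree with values in a Hermitian space,
\[
\frac12\int_{-1}^1\log\|p(\tau)\|\,d\tau\geq\log\max_i\|p_i\|-C .
\]
To see this, project onto the largest coefficient, factor the resulting scalar polynomial, and use $\frac12\int_{-1}^1\log|\tau-z|\,d\tau\geq\log\max(1,|z|)-C$.

Apply this to $\exp(R\tau e_\alpha)\omega$, whose first two coefficients are $\omega$ and $Re_\alpha\omega$. Use the second coefficient for one root attaining $\delta(\omega)$, and the first for all other roots.
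\end{proof}

Write $\mu=(\mu_1,\dots,\mu_r)$ for the slopes of $E_g$, and set $f(g)=(1+\sum_i\mu_i^2)^{1/2}$. For each $j$ with $\mu_j>\mu_{j+1}$, let $U_j$ be the Harder--Narasimhan step of dimension $j$ and $\omega_j=\omega_{U_j}$. Put
\[
A_j(g)=\sum_{v|\infty}n_v\,a_R(g_v\omega_j).
\]
Sums over $j$ below run over these indices. All these quantities are measurable functions on $\Bun_Q^\nu(K)$, because $E\otimes K$ has countably many subspaces.

\begin{prop}\label{prop:stationary}
We have
\[
\int_{\Bun_Q^\nu(K)}\frac1{f(g)}\sum_j(\mu_j-\mu_{j+1})A_j(g)\,dg\leq\frac{C_R}{[K:\Q]}.
\]
\end{prop}

\begin{proof}
Fix a place $v|\infty$ and a value of $u$. Let $g'$ be obtained from $g$ by replacing $g_v$ with $ug_v$, and let $\mu'$ be the slopes of $E_{g'}$.

Equip the Harder--Narasimhan graded pieces of $E_g$ with the metrics induced by $E_{g'}$. List their slopes, piece after piece, in a vector $\widetilde\mu$. These pieces were semistable, and their norms have changed by a bounded factor at one place. So $\widetilde\mu_i=\mu_i+O_R(n_v)$.

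The polygon of $E_{g'}$ lies below that of the sum of the pieces, with the same endpoints. In other words, $\mu'$ is majorized by $\widetilde\mu$. Therefore
\[
\sum_i\mu_i'^2\leq\sum_i\widetilde\mu_i^2\leq\sum_i\mu_i^2+2\sum_i\mu_i(\widetilde\mu_i-\mu_i)+C_Rn_v^2 .
\]
The total degree is unchanged, so summation by parts gives
\[
\sum_i\mu_i(\widetilde\mu_i-\mu_i)=\sum_j(\mu_j-\mu_{j+1})(\deg_{g'}U_j-\deg_gU_j).
\]
Using the concavity of the square root and $f\geq1$, we obtain
\begin{equation}\label{eq:step}
f(g')-f(g)\leq-\frac{n_v}{f(g)}\sum_j(\mu_j-\mu_{j+1})\log\frac{\|ug_v\omega_j\|}{\|g_v\omega_j\|}+C_Rn_v^2 .
\end{equation}

The map $g\mapsto g'$ preserves $dg$. Hence $\min(f(g'),b)-\min(f(g),b)$ has integral $0$ for every $b$. The function $f(g')-f(g)$ is bounded, since all degrees change by a bounded amount. By dominated convergence it also has integral $0$. Now integrate \eqref{eq:step}, average over $u$, sum over $v|\infty$ and use \eqref{eq:weights}.
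\end{proof}

\subsection{Proof of Theorem \ref{thm:slopes}}
We apply Proposition \ref{prop:stationary} twice. The first application bounds the slopes.

\begin{lem}\label{lem:tight}
For every normed representation $E$ there is a constant $C$ such that, with high probability, all slopes of $E_g$ lie in $[-C,C]$.
\end{lem}

\begin{proof}
By passing to a Jordan--H\"older series, we may assume that $E$ is irreducible. As $Q$ is split, $E_\C$ is irreducible and $Z$ acts on it by scalars. So $E_\C$ is irreducible under $Q^+$. By compactness of the Grassmannians, $\delta$ has a positive lower bound on the decomposable vectors of $\bigwedge^jE_\C$ for $0<j<r$.

By Lemma \ref{lem:drift}, we can fix $R$ such that $A_j\geq1$ always. Proposition \ref{prop:stationary} then gives
\[
\int\frac{\mu_1-\mu_r}{f}\,dg\leq\frac C{[K:\Q]}.
\]
The mean of the $\mu_i$ is the constant $\deg_\nu(E)/r$, so $f\leq C(1+\mu_1-\mu_r)$. Hence $\mu_1-\mu_r\leq1$ with high probability, and the lemma follows.
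\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:slopes}]
Let $\mathfrak q^+$ be the Lie algebra of $Q^+$. Give $E^{(j)}=\Hom(\mathfrak q^+,\bigwedge^jE)$ any structure of normed representation. The linear map
\[
D:\textstyle\bigwedge^jE\longrightarrow E^{(j)},\qquad(D\omega)(\xi)=\xi\omega,
\]
is $Q$-equivariant and defined over $\Q$. Since the $e_\alpha$ generate $\mathfrak q^+$, the kernel of $D$ is the common kernel of the $e_\alpha$. So $\|D\omega\|\leq C\delta(\omega)\|\omega\|$ at the archimedean places. At the places above a prime $p$ we have $\|D\omega\|_v\leq C_p\|\omega\|_v$, with $C_p=1$ for almost all $p$.

By Lemma \ref{lem:tight}, there is an event $\Omega$ of high probability on which the slopes of $E_g$ and of all the $E^{(j)}_g$ are bounded by a constant. Suppose that $g\in\Omega$ and that $U_j$ is not $Q^+$-stable. Then $D\omega_j\neq0$, and
\begin{align*}
\sum_{v|\infty}n_v\log\delta(g_v\omega_j)&\geq h_g(D\omega_j)-h_g(\omega_j)-C\\
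&\geq-\mu_1(E^{(j)}_g)+\Pi_\nu(j)-C .
\end{align*}
The right-hand side is bounded below. By Lemma \ref{lem:drift}, we can fix $R$, independently of $K$, so that $A_j(g)\geq1$ in this situation. If $U_j$ is $Q^+$-stable, then $A_j(g)=0$.

Let $\sigma(g)$ be the sum of the gaps $\mu_j-\mu_{j+1}$ over those $j$ for which $U_j$ is not $Q^+$-stable. The integrand in Proposition \ref{prop:stationary} is bounded, so the complement of $\Omega$ contributes $O(1/[K:\Q])$. On $\Omega$ the function $f$ is bounded. Therefore
\[
\int_\Omega\sigma(g)\,dg\leq\frac C{[K:\Q]},
\]
and $\sigma(g)\leq\eps/r$ with high probability.

It remains to compare the polygons. Let $i<i'$ be the dimensions of two consecutive $Q^+$-stable steps, counting $0$ and $E$ as steps. By Lemma \ref{lem:stable}, the chord of $\Pi_g$ over $[i,i']$ lies below the concave function $\Pi_\nu$. The slopes of $\Pi_g$ vary by at most $\sigma(g)$ on this interval, so $\Pi_g$ exceeds the chord by at most $r\sigma(g)$. Thus $0\leq\Pi_g-\Pi_\nu\leq r\sigma(g)$, which proves the theorem.
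\end{proof}

\section{Height filtrations and the concave transform}\label{sec:heights}
Keep the notations of \S\ref{sec:HN}. We write $\ess(Y,g)$ for the essential minimum of $h_g$ on a subvariety $Y$. The main results of this section are the following three theorems.

\begin{thm}\label{thm:filtration}
The limit $\zeta_w=\lim_{m\to\infty}\frac1m\mu_1^\nu\big(H^0(X_w,L^m)\big)$ exists. For every $\eps>0$, with high probability,
\[
\zeta_w-\eps\leq\inf_{x\in C_w(\Qb)}h_g(x)\leq\ess(X_w,g)\leq\zeta_w+\eps\qquad\text{for all }w .
\]
In that case $Z_t=\bigcup_{\zeta_w<t}X_w$ whenever $|t-\zeta_w|>\eps$ for all $w$.
\end{thm}

\begin{thm}\label{thm:concave}
There is a concave function $\varphi^\nu$ on the Okounkov body $\Delta$ of $(X_w,L)$ such that for every $\eps>0$, with high probability $\|\varphi_g-\varphi^\nu\|_{L^1(\Delta)}\leq\eps$.
\end{thm}

\begin{thm}\label{thm:values}
The numbers $\zeta_w$ have the following properties.
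\begin{enumerate}
\item $\zeta_w=\inf_g\ess(X_w,g)$, over all $K$ and all $g$ of degree $\nu$.
\item $\zeta_w\geq\langle\nu,w\lambda\rangle+\eta_w$, with equality if $Q=G$.
\item The difference in \textup{(2)} tends to $0$ as $\min_\alpha\langle\nu,\alpha\rangle\to+\infty$, where $\alpha$ runs over the roots of $N$.
\end{enumerate}
\end{thm}

\subsection{Heights and sections on Schubert varieties}\label{ss:heights}
Let $V$ be the Weyl module over $\Z$ of highest weight $-\lambda$. Give it the Euclidean norm that is invariant under the standard compact form of $G$ and for which a generator of the highest weight space has norm $1$. Then $X$ is the orbit of the highest weight line, $L=\mathcal O(1)$, and
\[
h_g(x)=\sum_vn_v\log\|g_v\widetilde x\|_v .
\]
Here $\widetilde x$ spans the line $x$, and the sum is taken over any finite extension of $K$ over which $\widetilde x$ is defined. This height comes from a semipositive adelic metric on $L$.

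Fix $w$, and put $d=\dim X_w$, $E_m=H^0(X_w,L^m)$ and $r_m=\dim E_m$. The Schubert scheme over $\Z$ has geometrically normal fibers, and $\bigoplus_mE_m$ is generated by $E_1$ \cite[II.14]{Jan}. Give $E_m$ the lattice of integral sections. Since the fibers are geometrically reduced, its norm at every finite place of every number field is the supremum norm.

At infinity, we use the John ellipsoid of the supremum norm, so that
\[
\|s\|_{\sup}\leq\|s\|\leq\sqrt{2r_m}\,\|s\|_{\sup}.
\]
By uniqueness, this ellipsoid is invariant under complex conjugation and under the maximal compact subgroup of $T(\C)$. Thus $E_m$ is a normed representation.

For a nonzero $s\in E_m\otimes\Qb$, put $h_g^{\sup}(s)=\sum_vn_v\log\|g_vs\|_{v,\sup}$. Define a multiplicative filtration by
\[
\F^tE_m=\bigcap_{t'<t}\operatorname{span}_{\Qb}\{s:h_g^{\sup}(s)\leq-t'\}.
\]
The product formula gives
\begin{equation}\label{eq:liouville}
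h_g(x)\geq t/m\quad\text{if some element of $\F^tE_m$ does not vanish at $x$.}
\end{equation}

By \cite[Theorem 1.8]{Bal}, a Hermitian bundle of rank $r$ is spanned over $\Qb$ by vectors of height less than $-\mu_{\min}+\log(2r)$. Together with the comparison of norms above, this gives
\begin{equation}\label{eq:compare}
\HN^t(E_{m,g})\subseteq\F^{t-\log(2r_m)}E_m,\qquad\F^tE_m\subseteq\HN^{t-\log(2r_m)}(E_{m,g}),
\end{equation}
where scalars are extended to $\Qb$.

\subsection{The Boucksom--Chen concave transform}
If $d=0$, then $X_w$ is a $Q$-fixed point, its height depends only on $\nu$, and Theorems \ref{thm:filtration} and \ref{thm:concave} are clear for this $w$. Assume $d>0$.

Fix a system of parameters at a smooth point of $X_w$, with lexicographic valuation $\ord$ and Okounkov body $\Delta\subseteq\R^d$. The set $\Gamma_m=\frac1m\ord\big((E_m\otimes\Qb)\setminus\{0\}\big)$ has $r_m$ elements, and it equidistributes in $\Delta$ as $m\to\infty$ \cite[\S2]{LM}.

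Let $\varphi_g$ be the concave transform of $\F$ \cite{BC}. By \eqref{eq:compare}, it is also the one defined by Harder--Narasimhan filtrations. It is concave and upper semicontinuous, and $\varphi_g(\ord(s)/m)\geq t/m$ for all nonzero $s\in\F^tE_m$. Moreover,
\begin{equation}\label{eq:maxmean}
\max_\Delta\varphi_g=\ess(X_w,g),\qquad
\frac1{\operatorname{Vol}(\Delta)}\int_\Delta\varphi_g=\lim_{m\to\infty}\frac{\deg_\nu E_m}{mr_m}.
\end{equation}

In the first equality, $\leq$ follows from \eqref{eq:liouville}. The reverse inequality is Balla\"y's theorem \cite[Theorem 1.2]{Bal}: for a semipositive metric on a big line bundle, the essential minimum equals the asymptotic maximal slope.

For the second equality, $\F$ is linearly bounded, below by finite generation and above by \eqref{eq:liouville}. So its normalized jumping values equidistribute to the law of $\varphi_g$ \cite[Theorem A]{BC}. By \eqref{eq:compare}, the jumping values differ from the slopes of $E_{m,g}$ by at most $\log(2r_m)$. In particular, the mean of $\varphi_g$ does not depend on $g$.

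\subsection{Proof of Theorems \ref{thm:filtration} and \ref{thm:concave}}
Put $\zeta_{w,m}=\mu_1^\nu(E_m)/m$ and $\eps_m=(1+\log(2r_m))/m$.

\begin{definition}
An element $g$ of degree $\nu$ is \emph{$m$-typical} if $\mu_{\min}(U_g)\geq\mu^\nu_{\min}(U)-1$ for every nonzero step $U$ of the equivariant filtrations of $E_1$ and $E_m$.
\end{definition}

For fixed $m$, Theorem \ref{thm:slopes} applied to these finitely many $U$ shows that $g$ is $m$-typical with high probability. For such $g$, \eqref{eq:compare} gives
\begin{equation}\label{eq:typical}
\G^tE_l\subseteq\F^{t-l\eps_l}E_l\qquad(l\in\{1,m\},\ t\in\R).
\end{equation}
The two theorems are consequences of the next two propositions.

\begin{prop}\label{prop:lower}
If $g$ is $m$-typical, then $h_g\geq\zeta_{w,m}-\eps_m$ on $C_w(\Qb)$.
\end{prop}

\begin{prop}\label{prop:upper}
There is a sequence $\delta_m\to0$ such that any two $m$-typical elements $g,g'$, over any number fields, satisfy
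\[
\ess(X_w,g)\leq\zeta_{w,m}+\delta_m,\qquad\|\varphi_g-\varphi_{g'}\|_{L^1(\Delta)}\leq\delta_m .
\]
\end{prop}

\begin{proof}[Proof of Theorems \ref{thm:filtration} and \ref{thm:concave}]
For $m$-typical $g$ we have
\[
\zeta_{w,m}-\eps_m\leq\inf_{C_w}h_g\leq\ess(X_w,g)\leq\zeta_{w,m}+\delta_m .
\]
Given $m$ and $m'$, over a field of large degree some $g$ is both $m$-typical and $m'$-typical. Hence $(\zeta_{w,m})_m$ is a Cauchy sequence. The inequalities of Theorem \ref{thm:filtration} follow by choosing $m$ large in terms of $\eps$, for each of the finitely many $w$.

If $t>\zeta_w+\eps$, then $X_w\subseteq Z_t$. If $t<\zeta_w-\eps$, then $C_w$ contains no point of height less than $t$. The cells cover $X$, so this determines $Z_t$.

Finally, the sets $\{\varphi_g:g\text{ is $m$-typical}\}$ meet pairwise, and their diameters in $L^1(\Delta)$ tend to $0$. So they converge to a function $\varphi^\nu$, which is concave as a limit of concave functions. This proves Theorem \ref{thm:concave}.
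\end{proof}

\subsection{Proof of Propositions \ref{prop:lower} and \ref{prop:upper}}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
The first step of the equivariant filtration of $E_m$ is nonzero and $Q$-stable. Its base locus is a proper $Q$-stable closed subset of $X_w$, so it misses the dense orbit $C_w$. Now apply \eqref{eq:typical} and \eqref{eq:liouville}.
\end{proof}

The upper bound has to control sections of all degrees, while $g$ is typical only in the degrees $1$ and $m$. This is possible because the mean of $\varphi_g$ is fixed.

\begin{proof}[Proof of Proposition \ref{prop:upper}]
Below, $o(1)$ tends to $0$ as $m\to\infty$, uniformly in $K$ and in the $m$-typical element $g$.

The section ring is generated by $E_1$, so \eqref{eq:typical} with $l=1$ gives $\varphi_g\geq-C$. The maximum of a nonnegative concave function on $\Delta$ is at most $d+1$ times its mean. By \eqref{eq:maxmean}, we get $|\varphi_g|\leq b$ for a constant $b$ independent of $m$. The functions $\varphi_g$ are therefore uniformly Lipschitz on compact subsets of the interior of $\Delta$. Hence the means of $\varphi_g$ over $\Gamma_m$ and over $\Delta$ differ by $o(1)$, and the same holds for $|\varphi_g-\varphi_{g'}|$.

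For $a\in\Gamma_m$, let $\gamma_m(a)$ be the largest $t$ such that $\G^{mt}E_m\otimes\Qb$ contains a section of valuation $ma$. The $r_m$ numbers $\gamma_m(a)$ are the numbers $\mu_i^\nu(E_m)/m$. By \eqref{eq:maxmean}, the means of $\gamma_m$ and $\varphi_g$ over $\Gamma_m$ differ by $o(1)$. By \eqref{eq:typical}, $\varphi_g\geq\gamma_m-\eps_m$ on $\Gamma_m$. Consequently,
\begin{equation}\label{eq:l1}
\frac1{r_m}\sum_{a\in\Gamma_m}|\varphi_g(a)-\gamma_m(a)|=o(1).
\end{equation}
Since $\gamma_m$ does not depend on $g$, this gives the second assertion.

For the first, fix $0<\tau<1$. Shrink $\Delta$ by the factor $\tau$ toward a point where $\varphi_g$ is maximal. On the resulting body, concavity gives $\varphi_g\geq\ess(X_w,g)-2b\tau$. This body contains a proportion $\tau^d+o(1)$ of $\Gamma_m$. Since $\gamma_m\leq\zeta_{w,m}$, \eqref{eq:l1} yields
\[
\ess(X_w,g)\leq\zeta_{w,m}+2b\tau+o(1).
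\]
As $\tau$ is arbitrary, the proposition follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:values}}
\begin{proof}
(1) For every $g$ of degree $\nu$ we have $\mu_1(E_{m,g})\geq\mu_1^\nu(E_m)$. By \eqref{eq:compare} and \eqref{eq:liouville}, $\ess(X_w,g)\geq\zeta_w$. Theorem \ref{thm:filtration} shows that this bound is the infimum.

(2) Suppose first that $Q=G$. Then $E_m$ is irreducible and $Z$ acts on it through $m\lambda$. So
\[
\zeta_{w,m}=\frac{\deg_\nu E_m}{mr_m}=\langle\nu,\lambda\rangle+\frac{\deg_1E_m}{mr_m}.
\]
The last term tends to $\eta_w$ by the arithmetic Hilbert--Samuel formula \cite{Zhang}.

In general, let $Y=MwP/P$. This is a flag variety of $M$. The extremal weight vectors of $V$ have norm $1$ at every place, so the metric on $L|_Y$ is the one defined in \S\ref{ss:heights} for the group $M$. Apply (1) and the case just proved to $M$. For any $\nu'$ we get
\begin{equation}\label{eq:levi}
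\inf\{\ess(Y,g_M):g_M\in M(\A_K)\text{ of degree }\nu',\ K\text{ arbitrary}\}=\langle\nu',w\lambda\rangle+\eta_w .
\end{equation}
(If $Y$ is a point, this is immediate.)

Every $x\in C_w$ can be written as $x=uy$ with $u\in N$ and $y\in Y$, and $x\mapsto y$ is a surjective morphism. Let $g_M$ be the image of $g$ in $M(\A_K)$. Then $g_{M,v}\widetilde y$ is a $Z$-weight component of $g_vu\widetilde y$, so $h_g(x)\geq h_{g_M}(y)$. Hence $\ess(X_w,g)\geq\ess(Y,g_M)$, and (2) follows from (1) and \eqref{eq:levi}.

(3) Fix $\eps>0$. By \eqref{eq:levi}, choose $g_M$ of degree $0$ with $\ess(Y,g_M)<\eta_w+\eps$. Let $S\subseteq N(\Qb)$ be the set of products $\prod_\alpha\exp(Az_\alpha e_\alpha)$, over the roots of $N$ in a fixed order, where the $z_\alpha$ are roots of unity. We choose the positive integer $A$ so divisible that $g_{M,v}Sg_{M,v}^{-1}$ is integral at every finite place. The set $S$ is Zariski dense in $N$ and uniformly bounded at the archimedean places.

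Take $g=a_\nu g_M$ and $u\in S$. At finite places, $g_vug_v^{-1}$ is an isometry of $V$. At archimedean places it tends to $1$ uniformly in $u$, because $a_\nu$ multiplies $e_\alpha$ by $e^{-\langle\nu,\alpha\rangle}$. So, once all $\langle\nu,\alpha\rangle$ are large,
\[
h_g(uy)\leq h_g(y)+\eps=\langle\nu,w\lambda\rangle+h_{g_M}(y)+\eps\qquad(u\in S,\ y\in Y(\Qb)).
\]
The points $uy$ with $h_{g_M}(y)<\eta_w+\eps$ are dense in $X_w$. By (1), $\zeta_w\leq\langle\nu,w\lambda\rangle+\eta_w+2\eps$.
\end{proof}

\section{The essential minimum of standard flag varieties}
We use the notations of \S\ref{ss:standard}. The main theorem of this section is the following.

\begin{thm}\label{thm:standard}
For every $n\geq k$,
\[
\ess(\Fl_n)\leq\frac c2\big(\log n+\Ent^*(\theta)-\Ent(\theta)\big),
\]
and the difference tends to $0$ as $n\to\infty$. Moreover, $e_i(\Fl_n)=\ess(\Fl_n)+o(1)$ if $i=o(n)$.
\end{thm}

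\subsection{Random heights on projective space}
Take $G=\GL_k$ and $X=\PP^{k-1}$, the space of lines spanned by column vectors $z$. Let $Q$ be the group of block lower triangular matrices whose blocks end at $k_1,\dots,k_s$. Let $\det_j$ be the character of $Q$ given by the upper left $k_j\times k_j$ minor.

It is convenient to put $\xi=-\nu$. This vector of $\R^k$ is constant on the blocks, and $g$ has degree $-\xi$ exactly when
\[
\sum_vn_v\log|\det\nolimits_j(g_v)|_v=S_j(\xi)\qquad(1\leq j\leq s).
\]
Let $\zeta(\xi)$ be the number $\zeta_w(-\xi)$ attached to the open $Q$-orbit.

Let $\mathcal A_m$ be the set of exponents $a$ of monomials $z^a$ of degree $m$, and $\binom ma$ be the multinomial coefficient. Call $\mathcal R\subseteq\mathcal A_m$ an \emph{upper set} if $a'\in\mathcal R$ whenever $a\in\mathcal R$ and $S_j(a')\geq S_j(a)$ for all $j$. Define
\[
\zeta_m(\xi)=\max_{\mathcal R}\frac1{m\,\#\mathcal R}\sum_{a\in\mathcal R}\Big(\frac12\log\binom ma+\langle\xi,a\rangle\Big),
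\]
where $\mathcal R$ runs over the nonempty upper sets.

\begin{prop}\label{prop:projective}
With $\rho$ running over the monotone densities,
\[
\zeta(\xi)=\lim_{m\to\infty}\zeta_m(\xi)=\sup_\rho\int_\Sigma\Big(\frac12\Ent(p)+\langle\xi,p\rangle\Big)\rho(p)\,dp .
\]
\end{prop}

\begin{proof}
A space of forms of degree $m$ is $Q$-stable if and only if it is spanned by monomials and is stable under $z_i\,\partial/\partial z_l$ whenever the block of $i$ is not after the block of $l$. So the $Q$-stable spaces are the spans of the upper sets. The monomials form an orthogonal basis of the lattice $E_m$, and
\[
-\log\|z^a\|_{\sup}=\frac m2\Ent(a/m)=\frac12\log\binom ma+O(\log m).
\]
This gives the first equality.

For the second, choose $m+k-1$ independent uniform points in $[0,1]$ and mark the first $k-1$ of them. Let $p\in\Sigma$ be the lengths of the intervals cut out by the marked points. Let $a\in\mathcal A_m$ count the unmarked points in these intervals. Both $p$ and $a$ are uniformly distributed.

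Given $p$, the vector $a$ is multinomial, and $S_j(a)$ is the number of unmarked points below $S_j(p)$. Given $a$, the vector $p$ has the Dirichlet law with parameters $a_i+1$, and for $j<s$ the number $S_j(p)$ is the order statistic of rank $S_j(a)+k_j$. It follows that conditional expectation, in either direction, sends non-decreasing functions of the $S_j$ to non-decreasing functions of the $S_j$. Also, the expectation of $|p-a/m|$ given either variable is $O(m^{-1/2})$.

Now weight the joint law by a monotone density in one variable. The other variable then has a monotone density, and the two variables are still $O(m^{-1/2})$ apart on average. Monotone densities on $\mathcal A_m$ are the convex combinations of uniform densities on upper sets. The second equality follows from the uniform continuity of $\Ent$.
\end{proof}

\begin{lem}\label{lem:duality}
With $\xi$ running over the vectors that are constant on the blocks,
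\[
\frac12\Ent^*(\theta)=\inf_\xi\big(\zeta(\xi)-\langle\xi,\theta\rangle\big)=\lim_{m\to\infty}\inf_\xi\big(\zeta_m(\xi)-\langle\xi,\theta\rangle\big).
\]
\end{lem}

\begin{proof}
The barycenters of monotone densities form a convex subset of the affine space of vectors that are constant on the blocks and have sum $1$. The function $\Ent^*$ is concave and bounded on this set. The barycenter of the uniform density on $\{S_j\geq1-\eps\}$ tends to $\varpi_j=(1/k_j,\dots,1/k_j,0,\dots,0)$ as $\eps\to0$. The $\varpi_j$ form an affine basis, and $\theta=\sum_j(c_jk_j/c)\varpi_j$ has positive coordinates in it. So $\theta$ is an interior point of the set of barycenters.

By Proposition \ref{prop:projective}, the first equality is then Legendre duality. It also follows that $\zeta(\xi)-\langle\xi,\theta\rangle$ tends to $+\infty$ as $\xi\to\infty$ modulo constant vectors. The convex functions $\zeta_m$ converge to $\zeta$ pointwise, hence locally uniformly. This gives the second equality.
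\end{proof}

\subsection{Proof of Theorem \ref{thm:standard}}
We represent a flag by a $k\times n$ matrix $\mathbf z$ of rank $k$, with $V_j$ spanned by the first $k_j$ rows. Let $z^{(1)},\dots,z^{(n)}$ be its columns. For $g\in Q(\A_K)$ of degree $-\xi$, let $y_{1,v},\dots,y_{k,v}$ be the rows of $g_v\mathbf z$. Multiplication by $g_v$ scales the wedge product of the first $k_j$ rows by $\det_j(g_v)$. Hence
\begin{equation}\label{eq:gauge}
h(\mathbf z)+c\langle\xi,\theta\rangle=\sum_jc_j\sum_vn_v\log\|y_{1,v}\wedge\dots\wedge y_{k_j,v}\|_v .
\end{equation}

\begin{proof}[Proof of the upper bound]
Fix $\xi$ and $t>\zeta(\xi)$. By Theorem \ref{thm:filtration}, there is $g$ of degree $-\xi$ for which the points of height less than $t$ are dense in $\PP^{k-1}$.

Each such point has a representative $z\in\Qb^k$ with $\|g_vz\|_v\leq1$ at all finite places and $\|g_vz\|_v\leq e^t$ at all archimedean places. To find it, apply Minkowski's theorem to a high tensor power of the corresponding Hermitian line bundle, and extract a root. The set of such vectors $z$ is stable under multiplication by roots of unity, so it is Zariski dense in $\Qb^k$. The matrices of rank $k$ with columns in this set therefore give a dense subset of $\Fl_n$.

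For such a matrix, the finite places contribute at most $0$ to \eqref{eq:gauge}. At an archimedean place we have $\sum_i\|y_{i,v}\|^2\leq ne^{2t}$. By Hadamard's inequality and the concavity of the logarithm,
\[
\sum_jc_j\log\|y_{1,v}\wedge\dots\wedge y_{k_j,v}\|\leq\frac c2\sum_i\theta_i\log\|y_{i,v}\|^2\leq\frac c2\big(\log n+2t-\Ent(\theta)\big).
\]
Thus $\ess(\Fl_n)/c\leq\frac12(\log n-\Ent(\theta))+t-\langle\xi,\theta\rangle$. Take the infimum over $t$ and $\xi$, and apply Lemma \ref{lem:duality}.
\end{proof}

The lower bound uses generalized Vandermonde determinants, as in the classical theory of the transfinite diameter.

\begin{proof}[Proof of the lower bound]
Fix $m$ and let $n\geq\#\mathcal A_m$. For a nonempty upper set $\mathcal R$ and a subset $I\subseteq\{1,\dots,n\}$ of the same size, put
\[
D_{\mathcal R,I}(\mathbf z)=\det\big((z^{(b)})^a\big)_{a\in\mathcal R,\ b\in I}.
\]
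This is a nonzero polynomial with integer coefficients. The span of $\mathcal R$ is $Q$-stable, so $D_{\mathcal R,I}$ transforms under $Q$ by the character of weight $\sum_{a\in\mathcal R}a$. Hence the non-vanishing of all the $D_{\mathcal R,I}$ defines a dense open subset of $\Fl_n$.

Let $\mathbf z$ be a point of this subset, defined over $K$. By Gram--Schmidt at each place, choose $g\in Q(\A_K)$ such that
\begin{itemize}
\item at finite places, the rows $y_{i,v}$ are integral with linearly independent reductions;
\item at archimedean places, they are orthogonal with $\|y_{i,v}\|^2=n\theta_i$.
\end{itemize}
Let $-\xi$ be the degree of $g$. Then \eqref{eq:gauge} reads
\begin{equation}\label{eq:exact}
h(\mathbf z)/c=\tfrac12\big(\log n-\Ent(\theta)\big)-\langle\xi,\theta\rangle .
\end{equation}

We claim that $\zeta_m(\xi)\leq0$. At an archimedean place, multiply the row indexed by $a$ in the determinant by $\binom ma^{1/2}$. The column indexed by $b$ then has norm at most $\|g_vz^{(b)}\|^m$. The product formula and Hadamard's inequality give
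\begin{align*}
\sum_{a\in\mathcal R}\langle\xi,a\rangle&=\sum_vn_v\log|D_{\mathcal R,I}(g_v\mathbf z)|_v\\
&\leq m\sum_{v|\infty}n_v\sum_{b\in I}\log\|g_vz^{(b)}\|-\frac12\sum_{a\in\mathcal R}\log\binom ma .
\end{align*}
Average this over $I$. Since $\sum_b\|g_vz^{(b)}\|^2=\sum_in\theta_i=n$, the average of the first term on the right is at most $0$. This proves the claim.

Combining the claim with \eqref{eq:exact}, we get
\[
h(\mathbf z)/c\geq\tfrac12\big(\log n-\Ent(\theta)\big)+\inf_{\xi'}\big(\zeta_m(\xi')-\langle\xi',\theta\rangle\big).
\]
So the right-hand side is a lower bound for $\ess(\Fl_n)/c$. As $n\to\infty$ we may let $m\to\infty$, and Lemma \ref{lem:duality} gives the result.
\end{proof}

\begin{proof}[Proof of the assertion on $e_i$]
Let $Y\subseteq\Fl_n$ be an irreducible subvariety over $\Qb$ of codimension less than $i$. Its preimage among the $k\times n$ matrices of rank $k$ is irreducible of the same codimension. So some $n-i+1$ columns have algebraically independent entries on this preimage. Keeping only these columns defines a dominant rational map $Y\dashrightarrow\Fl_{n-i+1}$. It does not increase heights, since it only deletes Pl\"ucker coordinates. Therefore
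\[
\ess(\Fl_{n-i+1})\leq e_i(\Fl_n)\leq\ess(\Fl_n).
\]
When $i=o(n)$, the two outer terms differ by $o(1)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bal} F.~Balla\"y, \emph{Successive minima and asymptotic slopes in Arakelov geometry}, Compos. Math. \textbf{157} (2021), 1302--1339. Numbering as in arXiv:2002.06026.

\bibitem{BPTW} K.~de Boer, A.~Page, R.~Toma and B.~Wesolowski, \emph{Average hardness of SIVP for module lattices of fixed rank}, arXiv:2511.13659.

\bibitem{Bor} A.~Borel, \emph{Some finiteness properties of adele groups over number fields}, Publ. Math. IH\'ES \textbf{16} (1963).

\bibitem{BC} S.~Boucksom and H.~Chen, \emph{Okounkov bodies of filtered linear series}, Compos. Math. \textbf{147} (2011).

\bibitem{BPS} J.~I.~Burgos Gil, P.~Philippon and M.~Sombra, \emph{Successive minima of toric height functions}, Ann. Inst. Fourier \textbf{65} (2015).

\bibitem{CY} H.~Chen and Y.~Yuan, \emph{On the tensor product of semistable Hermitian adelic vector bundles over an adelic curve}, arXiv:2611.28474.

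\bibitem{CYp} Y.~Chen and H.~Yuan, \emph{Geometric height on flag varieties in positive characteristic}, arXiv:2412.10393.

\bibitem{EM} A.~Eskin and G.~Margulis, \emph{Recurrence properties of random walks on finite volume homogeneous manifolds}, in: Random walks and geometry, de Gruyter, 2004.

\bibitem{FLQ} Y.~Fan, W.~Luo and B.~Qu, \emph{Arakelov geometry on flag varieties over function fields and related topics}, arXiv:2403.06808.

\bibitem{GR} \'E.~Gaudron and G.~R\'emond, \emph{Corps de Siegel}, J. Reine Angew. Math. \textbf{726} (2017).

\bibitem{Gra} D.~Grayson, \emph{Reduction theory using semistability}, Comment. Math. Helv. \textbf{59} (1984).

\bibitem{Jan} J.~C.~Jantzen, \emph{Representations of algebraic groups}, second edition, Amer. Math. Soc., 2003.

\bibitem{KK} C.~Kaiser and K.~K\"ohler, \emph{A fixed point formula of Lefschetz type in Arakelov geometry III: representations of Chevalley schemes and heights of flag varieties}, Invent. Math. \textbf{147} (2002).

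\bibitem{LM} R.~Lazarsfeld and M.~Musta\c t\u a, \emph{Convex bodies associated to linear series}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{42} (2009).

\bibitem{RR} S.~Ramanan and A.~Ramanathan, \emph{Some remarks on the instability flag}, Tohoku Math. J. \textbf{36} (1984), 269--291.

\bibitem{Sch} S.~Schieder, \emph{The Harder--Narasimhan stratification of the moduli stack of $G$-bundles via Drinfeld's compactifications}, Selecta Math. \textbf{21} (2015).

\bibitem{SW} U.~Shapira and B.~Weiss, \emph{A volume estimate for the set of stable lattices}, C. R. Math. Acad. Sci. Paris \textbf{352} (2014).

\bibitem{Zhang} S.~Zhang, \emph{Positive line bundles on arithmetic varieties}, J. Amer. Math. Soc. \textbf{8} (1995).

\end{thebibliography}

\end{document}
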